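\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{xcolor,mdframed}
\usepackage[colorlinks,linkcolor=red!50!black,citecolor=green!40!black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{mdresult}{Result}
\newenvironment{result}{\begin{mdframed}[backgroundcolor=lightgray!40,hidealllines=true]\begin{mdresult}}{\end{mdresult}\end{mdframed}}

\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\Sparse}{\textnormal{\textsf{SparseColor}}}
\newcommand{\LOCAL}{\textnormal{\textsf{LOCAL}}}
\newcommand{\CONGEST}{\textnormal{\textsf{CONGEST}}}

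\title{When Distributed $(\Delta+1)$-Coloring Runs in\\ Time Polylogarithmic in $\Delta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A central question about distributed $(\Delta+1)$-coloring is how its round complexity depends on the maximum degree $\Delta$ when the dependence on the number of vertices is held at the optimal $O(\log^* n)$. A bound polylogarithmic in $\Delta$ is known for line graphs of graphs. For the wider class of graphs of bounded neighborhood independence, and even for line graphs of rank-$3$ hypergraphs, the best known bound has been $(\log\Delta)^{O(\log\log\Delta/\log\log\log\Delta)}$, due to Fuchs and Kuhn. They also proved that the method used for line graphs cannot be extended to this class.

\smallskip

We give a deterministic algorithm that $(\Delta+1)$-colors every graph of constant neighborhood independence in $\polylog(\Delta)+O(\log^* n)$ rounds. For neighborhood independence at most $\beta$, where $2\le\beta\le\Delta$, it takes $\beta^{O(1+\log\log_\beta\Delta)}+O(\log^* n)$ rounds. It uses messages of $O(\log n)$ bits, extends to $(\deg+1)$-list coloring, and does not need to know $\beta$.

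\smallskip

We use a fact that also underlies the sublinear-time greedy algorithms of Assadi and Solomon: when $\beta$ is small, no vertex can have many neighbors in a set whose internal degrees are small on average. We apply it to color classes, inside a recursion that takes the square root of the number of colors. A constant number of hash functions keeps the color lists dense throughout. As a result, each level of the recursion costs a factor $O(\beta^2)$, with no dependence on $\Delta$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Coloring a graph of maximum degree $\Delta$ with $\Delta+1$ colors is one of the basic symmetry breaking problems of distributed computing. Linial~\cite{Linial92} showed that it requires $\Omega(\log^* n)$ rounds on $n$-vertex graphs and can be solved in $O(\Delta^2+\log^* n)$ rounds. Since then, a long line of work has sought the smallest function $f$ for which $f(\Delta)+O(\log^* n)$ rounds suffice (see, e.g.,~\cite{Kuhn09,Barenboim16,FHK16,BEG18,MT20}). For general graphs, Fuchs and Kuhn~\cite{FK26} recently obtained $f(\Delta)=O(\sqrt{\Delta})$.

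Much faster algorithms exist when the \emph{neighborhood independence number} $\beta(G)$ is bounded. This is the maximum number of pairwise non-adjacent vertices that have a common neighbor. The study of coloring in such graphs was started by Barenboim and Elkin~\cite{BE11}. For constant $\beta(G)$, the function $f(\Delta)$ was brought down to $2^{O(\sqrt{\log\Delta})}$ by Kuhn~\cite{Kuhn20}, and then to $(\log\Delta)^{O(\log\log\Delta)}$ and to $(\log\Delta)^{O(\log\log\Delta/\log\log\log\Delta)}$ by Fuchs and Kuhn~\cite{FK24,FK25}. For the special case of line graphs of graphs, that is, for edge coloring, Balliu, Brandt, Kuhn, and Olivetti~\cite{BBKO22} achieved $O(\log^{12}\Delta)$. These results leave the following question open:
\begin{quote}
\emph{Can all graphs of bounded neighborhood independence be $(\Delta+1)$-colored in $\polylog(\Delta)+O(\log^* n)$ rounds?}
\end{quote}

The known route to such a bound is blocked. The algorithm of~\cite{BBKO22} repeatedly splits the graph into two parts, each with a $1/2+o(1)$ fraction of the maximum degree. Fuchs and Kuhn~\cite{FK25} proved that computing such a split deterministically takes $\Omega(\log n)$ rounds already in line graphs of rank-$3$ hypergraphs.

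We answer the question affirmatively, without computing any split of this quality. One of our lemmas is proved by a structural argument that Assadi and Solomon~\cite{AS19} used in a different setting, to show that greedy algorithms for maximal independent set (MIS) and maximal matching run in sublinear time when $\beta(G)$ is small.

\subsection{Our Contributions}\label{sec:results}

In the \emph{$(\deg+1)$-list coloring} problem, every vertex $v$ is given a list $L_v\subseteq\{1,\dots,C\}$ of at least $\deg(v)+1$ colors, and the goal is a proper coloring from these lists. The $(\Delta+1)$-coloring problem is the case where all lists equal $\{1,\dots,\Delta+1\}$. We prove the following.

\begin{result}\label{res:main}
Let $2\le\beta\le\Delta$. There is a deterministic \CONGEST\ algorithm that computes a $(\Delta+1)$-coloring of any $n$-vertex graph $G$ with maximum degree $\Delta$ and $\beta(G)\le\beta$ in
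\[
\beta^{O(1+\log\log_\beta\Delta)}+O(\log^* n)
\]
rounds. For every constant $\beta$, this is $\polylog(\Delta)+O(\log^* n)$. The same bound holds for $(\deg+1)$-list coloring with $C=\poly(\Delta)$.
\end{result}

We use the standard synchronous models. The graph is the communication network, vertices have distinct $O(\log n)$-bit identifiers, and in each round every vertex may send one message to each neighbor. Messages are unbounded in \LOCAL\ and have $O(\log n)$ bits in \CONGEST. Vertices know $n$, $\Delta$ and $C$, and local computation is free.

\paragraph{Comparison of the Bounds.}
We omit the additive $O(\log^* n)$ term in this paragraph. For general $\beta$, the earlier bounds are $2^{O(\sqrt{\log\beta\cdot\log\Delta})}$ from~\cite{Kuhn20} and
\[
(\beta\log\Delta)^{O\left(\log\log\Delta/\max\{1,\ \log\log\log\Delta-\log\log\beta\}\right)}
\]
from~\cite{FK25}. Up to the constant in the exponent, Result~\ref{res:main} is never worse than either. Its exponent is asymptotically smaller than that of the first bound whenever $\beta=\Delta^{o(1)}$, and than that of the second whenever $\beta=(\log\Delta)^{o(1)}$. We claim no improvement for $\beta=\Delta^{\Omega(1)}$, where~\cite{FK25} also gives the bound $O(\beta^2\Delta^{1/4}\log^7\Delta)$.

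\paragraph{Our Algorithm.}
The algorithm is a greedy procedure run in batches, in which each batch is handled by two recursive calls. The only distributed algorithms it uses as black boxes are the classical ones of Linial and Kuhn (Propositions~\ref{prop:linial} and~\ref{prop:kuhn}). It also uses small families of hash functions, which the vertices find locally by exhaustive search.

\paragraph{The Exponent.}
For constant $\beta$, our bound is $(\log\Delta)^{2\log\beta+O(1)}$. We have not optimized the additive constant, and for line graphs of graphs the exponent $12$ of~\cite{BBKO22} is smaller than ours. We do not know whether the exponent can be made independent of $\beta$.

\subsection{Other Implications}\label{sec:implications}

\begin{enumerate}[(a)]
\item \emph{Hypergraph edge coloring:} The line graph of a hypergraph of rank $r$ and maximum degree $d$ has neighborhood independence at most $r$ and maximum degree at most $r(d-1)$. One round on the line graph can be simulated in $O(1)$ \LOCAL\ rounds. So for every constant $r$, an edge coloring with $r(d-1)+1$ colors can be computed in $\polylog(d)+O(\log^* n)$ \LOCAL\ rounds. For $r\ge3$, the previous bound was quasi-polylogarithmic~\cite{FK25}.

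\item \emph{Defective coloring:} Apply Theorem~\ref{thm:sparse} with all lists equal to $\{1,\dots,M\}$, followed by Lemma~\ref{lem:degree}. This gives an $M$-coloring in which each vertex has at most $18\beta\Delta/M$ neighbors of its own color. For constant $\beta$ it takes $\polylog(M)\cdot\log^*\Delta+O(\log^* n)$ rounds, and cliques show that the defect is optimal up to a constant factor when $M\le\Delta/2$.

\item \emph{Separation from MIS:} Maximal matching, and hence MIS in graphs with $\beta(G)\le 2$, cannot be solved in $o(\Delta)+O(\log^* n)$ rounds~\cite{BBHORS19}. In terms of $\Delta$, coloring is therefore exponentially easier than MIS for every constant bound $\beta\ge2$. The order is reversed in the sublinear-time model, where on such graphs MIS takes $O(n)$ time and $(\Delta+1)$-coloring needs $\Omega(n^{3/2})$ time~\cite{AS19,ACK19}.
\end{enumerate}

\subsection*{Preliminaries and Notation}

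We write $[N]=\{1,\dots,N\}$, and logarithms without a subscript have base $2$. For a vertex set $S$ of a graph $H$, the induced subgraph is $H[S]$, and $\deg_S(v)$ is the number of neighbors of $v$ in $S$. Note that $\beta(H[S])\le\beta(H)$.

Until the end of Section~\ref{sec:list}, where we remove this assumption, all vertices know an integer $\beta\ge\beta(G)$ with $2\le\beta\le\Delta$. Let $\lambda(M)$ be the number of square roots needed to bring $M$ down to at most $\beta$. That is,
\[
\lambda(M)=0\quad\text{if } M\le\beta,\qquad\qquad \lambda(M)=\lceil\log\log_\beta M\rceil\quad\text{if } M>\beta .
\]
We use two known results.

\begin{proposition}[\cite{Linial92}]\label{prop:linial}
A proper $O(\Delta^2)$-coloring can be computed deterministically in $O(\log^* n)$ rounds of \CONGEST.
\end{proposition}

\begin{proposition}[\cite{Kuhn09,KS18}; see also~\cite{FK25}]\label{prop:kuhn}
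Let $0<\eps\le1$, and let $H$ be a graph with a given proper $m$-coloring. In $O(\log^* m)$ rounds of \CONGEST, one can deterministically partition the vertices into $q=O(1/\eps^2)$ sets $V_1,\dots,V_q$ so that each vertex $v$ has at most $\eps\cdot\deg_H(v)$ neighbors in its own set.
\end{proposition}

We call these sets \emph{$\eps$-batches}. The coloring of Proposition~\ref{prop:linial} is computed once, at the start. It is proper on every subgraph of $G$, so each use of Proposition~\ref{prop:kuhn} takes $O(\log^*\Delta)$ rounds.

\section{Technical and Conceptual Highlights}\label{sec:overview}

Suppose that we have $M$ colors and a graph of maximum degree $D$. A sequential greedy algorithm can give each vertex a color used by only $O(D/M)$ of its earlier neighbors. Each color class then has small average degree, but a single vertex may acquire many neighbors of its own color later on.

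Bounded neighborhood independence limits this effect, as in an argument of Assadi and Solomon~\cite[Lemma~4.3]{AS19}. They take a set with small internal degrees and extract a large independent set from it using a random permutation. They then observe that no vertex can be adjacent to more than $\beta$ members of that independent set. Applied to a color class, this shows that the \emph{maximum} degree in the class is $O(\beta D/M)$. We can therefore recurse on the classes, at the price of a factor $O(\beta)$.

To run the greedy algorithm in parallel, we process $\eps$-batches one after another. If all vertices of a batch pick their colors at once, we need $\eps\approx1/M$, which means about $M^2$ batches. Instead, we view the colors as a $\sqrt M\times\sqrt M$ grid. The vertices of a batch choose rows by one recursive call and columns by a second one. Between the two calls we lose the factor $O(\beta)$ from above. Taking $\eps=\Theta(1/\beta)$ pays for this loss, so $O(\beta^2)$ batches suffice. The quality of the final coloring is then determined by the greedy rule, and the losses of the inner calls do not accumulate. This suggests a recurrence of the form
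\[
T(M)\le O(\beta^2)\cdot T(\sqrt M),
\]
whose solution is polylogarithmic in $M$ for constant $\beta$.

The obstacle is that each vertex must avoid the colors that are already popular among its neighbors. So it has its own list of available colors, and the list may be spread very unevenly over the rows. Earlier algorithms track this unevenness by giving every pair of a vertex and a row its own allowed defect. Handling defects of different magnitudes costs a $\polylog(\Delta)$ factor at every level of the recursion, and this is what makes their running time quasi-polylogarithmic. One could discard the rows with few available colors, but then the density of the lists would deteriorate from level to level.

We restore the density at every level. There is a family of $14$ functions from $[M]$ to a grid with $\Theta(M)$ cells such that any list containing a quarter of the colors covers three quarters of the grid under one of them. We go through the functions in a fixed order. A vertex takes part when the current function suits its current list, and otherwise it waits. Its list may change while it waits, but lists only shrink, so the function that suits the last list also suits all earlier ones. Every subproblem now has the same form: one degree bound for all vertices, and lists that contain half of the colors. This gives the recurrence above.

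\subsubsection*{Technical Comparison with Prior Work}

Our work is closest to that of Fuchs and Kuhn~\cite{FK24,FK25}, and the individual ingredients have clear precedents. Lemma~\ref{lem:degree} is proved by the argument of~\cite{AS19}, which rests on the Caro--Wei bound~\cite{Caro79,Wei81}. Essentially the same inequality was used for coloring earlier, by Barenboim and Elkin~\cite{BE11}. Processing batches in sequence and halving the uncolored degree come from~\cite{Barenboim16,FHK16}. Recursion on the color space is due to Kuhn~\cite{Kuhn20}, and the square-root recursion was used for edge coloring in~\cite{BKO20}. Fischer, Ghaffari, and Kuhn~\cite{FGK17} used a recursion of the same shape to round fractional hypergraph matchings; their maximal matching algorithm has an additional $\log n$ factor.

The hash families of Lemma~\ref{lem:hash} are dispersers, obtained by the standard probabilistic argument (see~\cite{RT00}). The recent $O(\sqrt\Delta+\log^* n)$-round algorithm of Fuchs and Kuhn~\cite{FK26} also combines a short family of hash functions with degree reduction, as we do in Section~\ref{sec:list}.

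The new part is Section~\ref{sec:sparse}. It identifies a uniform subproblem that reduces to itself once a constant number of hash functions is used at every level. This removes all dependence on $\Delta$ from the branching factor of the recursion.

\section{Sparse Sets and Shrinking Lists}\label{sec:tools}

This section proves the two combinatorial facts that the algorithm needs. The first concerns the following notion.

\begin{definition}[Sparse sets]\label{def:sparse}
Let $d\ge0$ be real. A vertex set $S$ of a graph $H$ is \emph{$d$-sparse} if $H[P]$ has average degree at most $d$ for every nonempty $P\subseteq S$. A coloring, not necessarily proper, is \emph{$d$-sparse} if all its color classes are.
\end{definition}

\begin{lemma}\label{lem:degree}
Let $\beta(H)\le\beta$, and let $S$ be $d$-sparse in $H$. If $d<1$, then $S$ is independent. For every $d$, the maximum degree of $H[S]$ is at most $2\beta d$.
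\end{lemma}

\begin{proof}
Two adjacent vertices induce a graph of average degree $1$. So if $d<1$, then $S$ is independent and both statements hold.

Let $d\ge1$. Fix $v\in S$, let $P$ be the set of its neighbors in $S$, and assume that $P\neq\emptyset$. Order $P$ uniformly at random, and let $I$ consist of the vertices that precede all their neighbors in $P$. By convexity,
\[
\mathbb{E}|I|=\sum_{u\in P}\frac{1}{\deg_P(u)+1}\ \ge\ \frac{|P|}{d+1}.
\]
The set $I$ is always an independent set of neighbors of $v$, so $|I|\le\beta$. Hence $|P|\le\beta(d+1)\le2\beta d$.
\end{proof}

The second fact provides the hash functions. We state it for a list that shrinks while the functions are being tried.

\begin{lemma}\label{lem:hash}
Let $N\ge k\ge1$ be integers, let $Z$ be a set with $1\le|Z|\le\lceil k/16\rceil$, and let $t=\lfloor4\log(eN/k)\rfloor+1$. There are functions $h_1,\dots,h_t:[N]\to Z$ with the following property. For every chain $[N]\supseteq A^1\supseteq\dots\supseteq A^t$ with $|A^t|\ge k$, some $s\in[t]$ satisfies
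\[
|h_s(A^s)|\ \ge\ \tfrac34|Z|.
\]
\end{lemma}

\begin{proof}
The case $|Z|=1$ is trivial. Otherwise $k>16$, and so $|Z|\le k/16+1\le k/8$.

Choose the $t$ functions independently and uniformly at random, and fix a set $A\subseteq[N]$ of size $k$. If $|h_s(A)|<\frac34|Z|$, then $h_s$ maps $A$ into some subset of $Z$ of size less than $\frac34|Z|$. As $\log(4/3)>3/8$, this has probability at most
\[
2^{|Z|}\cdot(3/4)^k\ \le\ 2^{k/8}\cdot2^{-3k/8}\ =\ 2^{-k/4}.
\]
The probability that it happens for all $s$ is at most $2^{-tk/4}<(eN/k)^{-k}$. There are at most $(eN/k)^k$ sets $A$ of size $k$. So there is a choice of the functions under which every such $A$ has an index $s$ with $|h_s(A)|\ge\frac34|Z|$.

Given a chain, apply this to any $k$-element subset $A$ of $A^t$. For the resulting index $s$ we have $A\subseteq A^s$, and thus $|h_s(A^s)|\ge|h_s(A)|\ge\frac34|Z|$.
\end{proof}

The \emph{$(N,k,Z)$-family} is the lexicographically first family with this property. All vertices can compute it without communication. If $N\le4k$, it has at most $\lfloor4\log(4e)\rfloor+1=14$ members.

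\section{Sparse Coloring from Dense Lists}\label{sec:sparse}

We now describe the recursive procedure. Its input consists of a subgraph $H$ of the network, a real number $D\ge0$, a positive integer $M$, and a list $L_v$ for each vertex of $H$. Each vertex knows $D$, $M$, its own list, and its incident edges in $H$. The input is \emph{valid} if
\[
\beta(H)\le\beta,\qquad \deg_H(v)\le D,\qquad L_v\subseteq[M],\qquad |L_v|\ge M/2\qquad\text{for all } v.
\]

The procedure colors the vertices in a sequence of \emph{steps}. At the start of each step, every uncolored vertex $v$ computes its set of \emph{available} colors
\begin{equation}\label{eq:available}
A_v=\{a\in L_v:\ \text{at most $4D/M$ neighbors of $v$ in $H$ received color $a$ in earlier steps}\}.
\end{equation}
Steps, colors and available sets always refer to the current call; a recursive call has its own. The details are in Algorithm~\ref{alg:sparse}.

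\begin{algorithm}[ht]
\caption{$\Sparse(H,D,M,(L_v))$}\label{alg:sparse}
\DontPrintSemicolon
\eIf{$M\le\beta$}{
Compute $(1/M)$-batches $V_1,\dots,V_q$ of $H$.\;
\For{$i=1,\dots,q$ \textnormal{(one step each)}}{
Every $v\in V_i$ takes any color in $A_v$ and announces it.\;
}
}{
Set $\eps=2^{-16}/\beta$, \ $k=\lceil M/4\rceil$, \ and $R=\big\lfloor\sqrt{\lceil k/16\rceil}\big\rfloor$.\;
Let $h_1,\dots,h_t$ be the $(M,k,[R]\times[R])$-family.\;
Compute $\eps$-batches $V_1,\dots,V_q$ of $H$.\;
\For{$(i,s)\in[q]\times[t]$ \textnormal{in lexicographic order (one step each)}}{
Let $W$ be the set of uncolored $v\in V_i$ with $|h_s(A_v)|\ge\frac34R^2$.\;
For $v\in W$, let $Y_v(x)=\{y:(x,y)\in h_s(A_v)\}$ and $X_v=\{x:|Y_v(x)|\ge R/2\}$.\;
$(x_v)_{v\in W}\gets\Sparse\big(H[W],\ \eps D,\ R,\ (X_v)\big)$.\;
Let $H'$ be the graph on $W$ with the edges $uv$ of $H[W]$ for which $x_u=x_v$.\;
$(y_v)_{v\in W}\gets\Sparse\big(H',\ 18\beta\eps D/R,\ R,\ (Y_v(x_v))\big)$.\;
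Every $v\in W$ takes a color $a\in A_v$ with $h_s(a)=(x_v,y_v)$ and announces it.\;
}
}
\end{algorithm}

\begin{theorem}\label{thm:sparse}
There is an absolute constant $c$ such that, on every valid input, Algorithm~\ref{alg:sparse} gives each vertex a color from its list, the resulting coloring is $(9D/M)$-sparse in $H$, and the number of rounds is at most
\[
(c\beta^2)^{\lambda(M)+1}\cdot\log^*\Delta .
\]
If $M\le\poly(n)$, the algorithm runs in \CONGEST.
\end{theorem}

We first check the parameters in the case $M>\beta$. We have $1\le R^2\le\lceil k/16\rceil\le M$ and $k\le M\le4k$. So the hash family exists and $t\le14$. Since $\lfloor z\rfloor\ge z/2$ for $z\ge1$, we also have $R^2\ge k/64$. Thus
\begin{equation}\label{eq:R}
M/256\ \le\ R^2\ \le\ M .
\end{equation}
In particular, $R<M$ and $\lambda(R)\le\lambda(M)-1$.

We prove correctness by induction on $M$. In the next four claims, we fix a valid input and assume that the algorithm is correct on all valid inputs with fewer colors.

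\begin{claim}\label{clm:available}
For each vertex $v$, the set $A_v$ can only shrink from step to step, and it always has at least $\lceil M/4\rceil$ elements.
\end{claim}

\begin{proof}
Colors are never changed once taken, so $A_v$ can only shrink. Each color in $L_v\setminus A_v$ is held by more than $4D/M$ neighbors of $v$. As $v$ has at most $D$ neighbors, there are at most $M/4$ such colors. Hence $|A_v|\ge M/2-M/4$, and $|A_v|$ is an integer.
\end{proof}

The next claim is the place where we use the bound on the neighborhood independence.

\begin{claim}\label{clm:valid}
Let $M>\beta$. In every step, both recursive calls receive valid inputs, and every $v\in W$ has a color $a\in A_v$ with $h_s(a)=(x_v,y_v)$.
\end{claim}

\begin{proof}
The graph $H[W]$ is an induced subgraph of $H$ and lies within one batch. So $\beta(H[W])\le\beta$, and its maximum degree is at most $\eps D$. Suppose that $|X_v|<R/2$ for some $v\in W$. Then more than $R/2$ rows of the grid each have more than $R/2$ cells outside $h_s(A_v)$. This contradicts $|h_s(A_v)|\ge\frac34R^2$. So the first call is valid.

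By induction, $x_v\in X_v$ for all $v\in W$, and the coloring $(x_v)$ is $(9\eps D/R)$-sparse in $H[W]$. The graph $H'$ is the disjoint union of the subgraphs of $H$ induced by the classes of this coloring. Hence $\beta(H')\le\beta$, and by Lemma~\ref{lem:degree} the maximum degree of $H'$ is at most $18\beta\eps D/R$. Moreover, $|Y_v(x_v)|\ge R/2$ because $x_v\in X_v$. So the second call is valid as well.

By induction again, $y_v\in Y_v(x_v)$, which means that $(x_v,y_v)\in h_s(A_v)$.
\end{proof}

\begin{claim}\label{clm:all}
Every vertex receives a color from its list.
\end{claim}

\begin{proof}
For $M\le\beta$, this holds because $A_v\subseteq L_v$ is nonempty by Claim~\ref{clm:available}.

Let $M>\beta$, and suppose that some $v\in V_i$ is never colored. Let $A^s$ be the set $A_v$ in step $(i,s)$. By Claim~\ref{clm:available}, we have $A^1\supseteq\dots\supseteq A^t$ and $|A^t|\ge k$. Lemma~\ref{lem:hash} gives an index $s$ with $|h_s(A^s)|\ge\frac34R^2$. Then $v\in W$ in step $(i,s)$, and $v$ is colored in that step by Claim~\ref{clm:valid}. This is a contradiction. All colors are taken from $A_v\subseteq L_v$.
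\end{proof}

\begin{claim}\label{clm:step}
For every step and every color $a$, the set of vertices that take color $a$ in this step is $(D/M)$-sparse in $H$.
\end{claim}

\begin{proof}
If $M\le\beta$, the set lies within one batch, and a batch induces maximum degree at most $D/M$.

Let $M>\beta$, consider step $(i,s)$, and write $h_s(a)=(x,y)$. Every vertex $v$ of the set has $x_v=x$ and $y_v=y$. The first equality implies that $H$ and $H'$ induce the same graph on the set. The second implies that the set lies within one color class of the second recursive call. By Claim~\ref{clm:valid} and induction, the set is $d$-sparse for
\[
d=\frac9R\cdot\frac{18\beta\eps D}{R}=\frac{162}{2^{16}}\cdot\frac{D}{R^2}\ \le\ \frac{162\cdot256}{2^{16}}\cdot\frac DM\ \le\ \frac DM ,
\]
where we used~\eqref{eq:R}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
By Claim~\ref{clm:all}, all vertices are colored from their lists. Let $P$ be a nonempty subset of one color class. By Claim~\ref{clm:step}, at most $\frac12(D/M)|P|$ edges of $H[P]$ join two vertices colored in the same step. Charge every other edge of $H[P]$ to its endpoint that was colored later. By~\eqref{eq:available}, each vertex is charged at most $4D/M$ times. So the average degree of $H[P]$ is at most
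\[
\frac DM+2\cdot\frac{4D}M=\frac{9D}M .
\]
This completes the induction.

For the running time, we allot a fixed number $T_j$ of rounds to every call with $\lambda(M)=j$, with $T_0\le T_1\le\cdots$. Vertices that do not take part in a call wait for it to end, so the network stays synchronized.

A call computes its batches in $O(\log^*\Delta)$ rounds. It then performs $O(\beta^2)$ steps: there are $O(M^2)=O(\beta^2)$ steps if $M\le\beta$, and $qt\le14q=O(\beta^2)$ steps otherwise. A step consists of at most two recursive calls and $O(1)$ further rounds, in which vertices announce their membership in $W$, their rows, and their colors. So for an absolute constant $c'\ge1$ we may take
\[
T_0=c'\beta^2\log^*\Delta,\qquad T_j=c'\beta^2\,(T_{j-1}+\log^*\Delta)\ \le\ 2c'\beta^2\,T_{j-1}.
\]
This gives the stated bound with $c=2c'$.

Apart from the uses of Proposition~\ref{prop:kuhn}, every message is a bit, a row, or a color, and so has $O(1+\log M)$ bits. Lists are never sent. Recursive calls run one after another, so they do not compete for bandwidth.
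\end{proof}

\section{\texorpdfstring{$(\deg+1)$}{(deg+1)}-List Coloring}\label{sec:list}

By Lemma~\ref{lem:degree}, the output of Algorithm~\ref{alg:sparse} is a proper coloring whenever $9D/M<1$. It remains to reduce an arbitrary $(\deg+1)$-list coloring instance to instances of this kind. We work in phases that halve the degree among the uncolored vertices, and we use Lemma~\ref{lem:hash} once more to make the lists dense.

In this section, $U$ is the current set of uncolored vertices of $G$. For $v\in U$, let $F_v$ be the set of colors in $L_v$ that no neighbor of $v$ has taken. Coloring a neighbor of $v$ removes at most one color from $F_v$ and reduces $\deg_U(v)$ by one. So at all times
\begin{equation}\label{eq:free}
|F_v|\ \ge\ \deg_U(v)+1\qquad\text{for all } v\in U .
\end{equation}
Note also that $C\ge\Delta+1$, since some vertex has degree $\Delta$.

\begin{algorithm}[ht]
\caption{$(\deg+1)$-List Coloring}\label{alg:list}
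\DontPrintSemicolon
Compute a proper $O(\Delta^2)$-coloring of $G$ by Proposition~\ref{prop:linial}.\;
\For{$k=2^{\lfloor\log\Delta\rfloor},\dots,4,2,1$ \textnormal{(one phase each)}}{
Set $M=\lceil k/16\rceil$, and let $h_1,\dots,h_t$ be the $(C,k,[M])$-family.\;
Compute $2^{-9}$-batches $V_1,\dots,V_q$ of $G[U]$.\;
\For{$(i,s)\in[q]\times[t]$ \textnormal{in lexicographic order}}{
Let $W$ be the set of $v\in V_i\cap U$ with $|h_s(F_v)|\ge\frac34M$.\;
$(z_v)_{v\in W}\gets\Sparse\big(G[W],\ k/256,\ M,\ (h_s(F_v))\big)$.\;
Every $v\in W$ takes a color $a\in F_v$ with $h_s(a)=z_v$, announces it, and leaves $U$.\;
}
}
\end{algorithm}

\begin{theorem}\label{thm:list}
Let $\beta(G)\le\beta$ and $2\le\beta\le\Delta$. Algorithm~\ref{alg:list} solves any $(\deg+1)$-list coloring instance on $G$ with colors from $[C]$ in
\[
O\Big((c\beta^2)^{\lambda(\Delta)+1}\cdot\log\Delta\cdot\log C\cdot\log^*\Delta\ +\ \log^* n\Big)
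\]
rounds, where $c$ is the constant of Theorem~\ref{thm:sparse}. If $C\le\poly(n)$, it runs in \CONGEST.
\end{theorem}

The proof rests on the following description of a single phase.

\begin{claim}\label{clm:phase}
Suppose that phase $k$ starts with a proper partial coloring and that $G[U]$ has maximum degree less than $2k$. Then the phase ends with a proper partial coloring, and every vertex $v$ that is still uncolored has $|F_v|<k$.
\end{claim}

\begin{proof}
Each batch induces maximum degree at most $2^{-9}\cdot2k=k/256$. Every $v\in W$ has $|h_s(F_v)|\ge M/2$, and $\beta(G[W])\le\beta$. So all calls to \Sparse\ are valid. By Theorem~\ref{thm:sparse}, we have $z_v\in h_s(F_v)$, and the coloring $(z_v)$ is $d$-sparse for
\[
d=\frac{9\cdot k/256}{M}\ \le\ \frac9{16}\ <\ 1 .
\]
By Lemma~\ref{lem:degree}, adjacent vertices of $W$ have different values $z_v$, and hence take different colors. These colors belong to the sets $F_v$, so they also differ from the colors of previously colored neighbors.

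Now suppose that $v\in V_i$ is uncolored at the end of the phase and has $|F_v|\ge k$ at that time. The sets $F_v$ in iterations $(i,1),\dots,(i,t)$ form a decreasing chain, and the last of them has size at least $k$. By Lemma~\ref{lem:hash}, $v$ belongs to $W$ in one of these iterations. So it is colored there, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
The first phase satisfies the hypothesis of Claim~\ref{clm:phase}, because $\Delta<2\cdot2^{\lfloor\log\Delta\rfloor}$. After phase $k$, the claim and~\eqref{eq:free} give $\deg_U(v)<k$ for all $v\in U$. This is the hypothesis for phase $k/2$. After the last phase, an uncolored vertex would have $|F_v|<1$, which~\eqref{eq:free} rules out. So the output is a proper coloring of all vertices from their lists.

There are $O(\log\Delta)$ phases. Each phase computes $q=O(1)$ batches in $O(\log^*\Delta)$ rounds and makes $qt=O(\log C)$ calls to \Sparse, all with $M\le\Delta$. The round bound follows from Theorem~\ref{thm:sparse} and Proposition~\ref{prop:linial}. Outside these subroutines, vertices send only single bits and colors.
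\end{proof}

To derive Result~\ref{res:main}, write $b=\log\beta$ and $\ell=\log\Delta$, so that $1\le b\le\ell$, and let
\[
g(b)=b\cdot\big(2+\log(\ell/b)\big).
\]
We have $\lambda(\Delta)+1\le2+\log(\ell/b)$, and so $(c\beta^2)^{\lambda(\Delta)+1}=2^{O(g(b))}$. We also have $\ell=b\cdot(\ell/b)\le2^{g(b)}$. Hence, after its first line, Algorithm~\ref{alg:list} takes
\begin{equation}\label{eq:time}
2^{O(g(b))}\cdot\log C\ =\ \beta^{O(1+\log\log_\beta\Delta)}\cdot\log C
\end{equation}
rounds. For $C=\poly(\Delta)$, the factor $\log C=O(\ell)$ is absorbed as well. This proves Result~\ref{res:main}. For constant $\beta$, the bound $\lambda(\Delta)\le1+\log\log\Delta$ gives the form $(\log\Delta)^{2\log\beta+O(1)}$ stated in the introduction.

\subsection*{Unknown $\beta(G)$}

As in~\cite{AS19}, a bound on $\beta(G)$ can be replaced by successive guesses. We compute the $O(\Delta^2)$-coloring once. We then run the rest of Algorithm~\ref{alg:list} on the uncolored vertices with the guesses $\beta=2,4,8,\dots$, capped at $\Delta$. Each run lasts for its scheduled number of rounds, which does not depend on whether the guess is correct.

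If a guess is too small, a vertex may find that it cannot carry out an instruction. In that case it stays silent until the run ends. At the end of each run, a vertex that took a color keeps it only if no neighbor took the same color. Vertices that keep their colors announce them and halt, and their neighbors delete these colors from their lists. What remains is a $(\deg+1)$-list coloring instance on an induced subgraph of $G$. The analysis above uses $\Delta$ only as an upper bound on the degrees, so the first run with $\beta\ge\beta(G)$ colors all remaining vertices.

Let $b^*=\log\max\{2,\beta(G)\}$. At most $b^*+1$ runs take place, and each guess has $b\le b^*+1\le2b^*$. On the interval $[1,\ell]$, the function $g(b)$ is increasing and $g(b)/b$ is decreasing. So every guess has $g(b)\le2g(b^*)$. By~\eqref{eq:time}, the total number of rounds is $2^{O(g(b^*))}\log C+O(\log^* n)$. Thus Result~\ref{res:main} holds with $\beta=\max\{2,\beta(G)\}$ even when the vertices do not know this value.

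\begin{thebibliography}{99}\small

\bibitem{ACK19} S.~Assadi, Y.~Chen, and S.~Khanna. Sublinear algorithms for $(\Delta+1)$ vertex coloring. In \emph{SODA}, 2019.

\bibitem{AS19} S.~Assadi and S.~Solomon. When algorithms for maximal independent set and maximal matching run in sublinear-time. In \emph{ICALP}, 2019. Full version on arXiv, June 2020.

\bibitem{BBHORS19} A.~Balliu, S.~Brandt, J.~Hirvonen, D.~Olivetti, M.~Rabie, and J.~Suomela. Lower bounds for maximal matchings and maximal independent sets. In \emph{FOCS}, 2019.

\bibitem{BBKO22} A.~Balliu, S.~Brandt, F.~Kuhn, and D.~Olivetti. Distributed edge coloring in time polylogarithmic in $\Delta$. In \emph{PODC}, 2022.

\bibitem{BKO20} A.~Balliu, F.~Kuhn, and D.~Olivetti. Distributed edge coloring in time quasi-polylogarithmic in Delta. In \emph{PODC}, 2020.

\bibitem{Barenboim16} L.~Barenboim. Deterministic $(\Delta+1)$-coloring in sublinear (in $\Delta$) time in static, dynamic, and faulty networks. \emph{J. ACM}, 63(5), 2016.

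\bibitem{BE11} L.~Barenboim and M.~Elkin. Distributed deterministic edge coloring using bounded neighborhood independence. In \emph{PODC}, 2011.

\bibitem{BEG18} L.~Barenboim, M.~Elkin, and U.~Goldenberg. Locally-iterative distributed $(\Delta+1)$-coloring below Szegedy--Vishwanathan barrier, and applications to self-stabilization and to restricted-bandwidth models. In \emph{PODC}, 2018.

\bibitem{Caro79} Y.~Caro. New results on the independence number. Technical report, Tel Aviv University, 1979.

\bibitem{FGK17} M.~Fischer, M.~Ghaffari, and F.~Kuhn. Deterministic distributed edge-coloring via hypergraph maximal matching. In \emph{FOCS}, 2017.

\bibitem{FHK16} P.~Fraigniaud, M.~Heinrich, and A.~Kosowski. Local conflict coloring. In \emph{FOCS}, 2016.

\bibitem{FK24} M.~Fuchs and F.~Kuhn. Simpler and more general distributed coloring based on simple list defective coloring algorithms. arXiv:2405.04648, 2024.

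\bibitem{FK25} M.~Fuchs and F.~Kuhn. Distributed $(\Delta+1)$-coloring in graphs of bounded neighborhood independence. arXiv:2510.21549, 2025.

\bibitem{FK26} M.~Fuchs and F.~Kuhn. Distributed $(\Delta+1)$-coloring in $O(\sqrt{\Delta}+\log^* n)$ rounds. arXiv:2610.16575, 2026.

\bibitem{KS18} K.~Kawarabayashi and G.~Schwartzman. Adapting local sequential algorithms to the distributed setting. In \emph{DISC}, 2018.

\bibitem{Kuhn09} F.~Kuhn. Weak graph colorings: distributed algorithms and applications. In \emph{SPAA}, 2009.

\bibitem{Kuhn20} F.~Kuhn. Faster deterministic distributed coloring through recursive list coloring. In \emph{SODA}, 2020.

\bibitem{Linial92} N.~Linial. Locality in distributed graph algorithms. \emph{SIAM J. Comput.}, 21(1):193--201, 1992.

\bibitem{MT20} Y.~Maus and T.~Tonoyan. Local conflict coloring revisited: Linial for lists. In \emph{DISC}, 2020.

\bibitem{RT00} J.~Radhakrishnan and A.~Ta-Shma. Bounds for dispersers, extractors, and depth-two superconcentrators. \emph{SIAM J. Discrete Math.}, 13(1):2--24, 2000.

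\bibitem{Wei81} V.~K.~Wei. A lower bound on the stability number of a simple graph. Technical memorandum, Bell Laboratories, 1981.

\end{thebibliography}

\end{document}
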